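# Equation of state and transverse softening of the quasi-Tonks gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of an array of Lieb-Liniger tubes coupled by a tunneling amplitude $J$, starting from the microscopic Hamiltonian. For every $J$ and every repulsion, we enclose the bulk equation of state between those of two finite periodic arrays. For weak tunneling we prove that the pressure exceeds its one-dimensional value by an amount of exact order $J^{4K/(4K-1)}$, where $K$ is the Luttinger parameter. This law was so far a prediction of bosonization and mean-field theory. In a harmonic trap, it implies that the Lieb-Liniger density profile is more accurate than previously estimated, whereas the effective-mass description of the transverse motion fails. The mean-square dipole frequency is reduced by a factor of order $J^{1/3}$ in the Tonks-Girardeau limit, and by a power of $J$ with a logarithmic correction at finite repulsion.

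---

Deep two-dimensional optical lattices divide a Bose gas into thousands of parallel tubes. They have given access to the collective oscillations of one-dimensional gases [1], to the Tonks-Girardeau (TG) regime [2], and to the dimensional crossover that sets in when atoms tunnel between tubes [3]. An isolated tube is described exactly by the Lieb-Liniger (LL) solution [4,5], but no such solution is available for coupled tubes.

Pedri and Santos [6] named the weakly coupled array a quasi-Tonks gas. They estimated that the LL equation of state holds up to corrections of order $J/\mu$, with $\mu$ the chemical potential. They described the transverse motion by the band mass $m^*$, and left the regime $J\sim\mu$ open. Ho, Cazalilla and Giamarchi [7], building on Ref. [8], treated the untrapped array by bosonization and a mean-field decoupling of the tubes. They predicted an energy gain proportional to $J^{4K/(4K-1)}$ and a transverse sound velocity proportional to its square root. This decoupling has no small parameter. Finite tubes and weak interactions were studied in Refs. [9], and an analogous energy law for coupled critical Ising chains appears in Ref. [10]. We know of no proof of the law for Bose tubes.

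This Letter proves the energy law at every repulsion, gives bounds valid for all $J/\mu$, and derives the consequences for a trapped cloud. We write the bosons as a matching problem and use three known ideas: the upper bound on the permanent of a double cover [11], monodromy weights for superposed matchings [12], and path switching [13,14]. The new steps are a lower bound for covers, obtained by inserting a flux, and a comparison of ring lengths that turns Bethe-ansatz data for one ring into bulk estimates.

We set $\hbar=2m=1$ and consider an $M\times M$ periodic array, with spacing $d$, of rings of length $L$:

$$
H=\sum_i\int_0^L\!dz\left(\partial_z\psi_i^\dagger\partial_z\psi_i+c\,\psi_i^\dagger\psi_i^\dagger\psi_i\psi_i-\mu\,\psi_i^\dagger\psi_i\right)-JT. \tag{1}
$$

Here $T=T_x+T_y$, $T_\alpha=\sum_i\int dz\,(\psi_i^\dagger\psi_{i+e_\alpha}+{\rm h.c.})$, $J\ge0$ and $0<c\le\infty$. The pressure $p_{L,M}(\mu,J)$ is minus the ground-state energy divided by $LM^2$, and $p(\mu,J)$ is its thermodynamic limit. Our first result is that, for all values of the parameters,

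$$
p_{L,M}\!\left(\mu-\frac{\pi^2}{3L^2},\;J\,\frac{\sin(\pi/M)}{\pi/M}\right)\le p(\mu,J)\le p_{L,M}(\mu,J). \tag{2}
$$

For the second result, let $p_0(\mu)=p(\mu,0)$ be the LL pressure, $n=p_0'(\mu)>0$ the density, $\gamma=c/n$, and $K\ge1$ the corresponding Luttinger parameter. For every $\gamma_0>0$ there is a $j_0>0$ such that, for $\gamma_0\le\gamma\le\infty$ and $0<J\le j_0n^2$,

$$
p(\mu,J)-p_0(\mu)\asymp n^3\left(\frac{J}{n^2}\right)^{q},\qquad q=\frac{4K}{4K-1}. \tag{3}
$$

The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants. These constants, like the constants $C$ and $\sigma>0$ below, depend only on $\gamma_0$. In proving Eq. (3) we choose units with $n=1$, keep $c$ finite until the end, and write $\eta=1/(2K)$.

We begin with one ring. Let $\Psi_N$ be its positive $N$-atom ground state and $E_N$ its energy without the $\mu$ term. Define $\Delta_N=E_{N+1}-E_N$ and $F_N=\langle\Psi_N|\psi(0)|\Psi_{N+1}\rangle$. For large $L$ and $1/2\le N/L\le2$,

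$$
E_N=L\,e(N/L)+\frac{b(N/L)}{L}+O(L^{-2}),\qquad F_{N-1}^2\asymp L^{-\eta(N/L)}, \tag{4}
$$

where $e$ is the LL energy density and $b$ is smooth.

To fix notation, put $\theta(x)=2\arctan(x/c)$ and $k=\theta'/2\pi$. Let $\hat k$ denote convolution with $k$ on the Fermi interval $[-Q,Q]$, and let $\xi=(1-\hat k)^{-1}1$. The standard LL relations [5] are $2\pi n=\int\xi$, $K=\xi(Q)^2$ and $e''=2\pi^2n/K^2$, with $dK/dn>0$ for finite $c$.

The first formula in Eq. (4) is the usual Euler-Maclaurin expansion of the Bethe equations [5], which also places the largest root at $Q+O(1/L)$. It is uniform in $c\ge\gamma_0$, because all roots lie in $[-2\pi,2\pi]$, where $k$ has bounded derivatives and $\|\hat k\|\le1-\sigma$. The exponent in the second formula is known [15]. We derive it here because we need two-sided bounds that are uniform in $c$.

Let $\lambda_j$ and $\kappa_a$ be the ground-state roots for $N$ and $N-1$ atoms, and let $\nu=\sum_j\delta_{\lambda_j}-\sum_a\delta_{\kappa_a}$. Define

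$$
u(x)=\frac N2+\frac{Lx+\sum_a\theta(x-\kappa_a)}{2\pi},\qquad s(x)=\int k(x-y)\,\nu\big((y,\infty)\big)\,dy .
$$

The Bethe equations say that $u(\kappa_a)=a$ and $u(\lambda_j)=j-1+s_j$, where $s_j=s(\lambda_j)$.

The two sets of roots interlace at $c=\infty$. As long as they interlace, $\nu((y,\infty))$ takes only the values 0 and 1, being 1 to the left of all roots and 0 to their right. Hence $\sigma\le s_j\le1-\sigma$. This makes the interlacing strict, so by continuity it persists for all $c\ge\gamma_0$. We also have $|s_j-s_l|\le C|j-l|/N$ and, by symmetry, $s_1=1-s_N$.

The function $\nu((y,\infty))$ equals 1 on a fraction $s_j+O(1/L)$ of the interval $(\kappa_{j-1},\kappa_j)$. Therefore $s=\bar s+O(1/L)$, where $(1-\hat k)\bar s=\int_{-\infty}^{-Q}k(x-y)\,dy$. Differentiation gives

$$
(1-\hat k)\bar s'=-\bar s(Q)\,[k(x+Q)+k(x-Q)].
$$

Integrating against $\xi$, we obtain $2\bar s(Q)-1=-2\bar s(Q)[\xi(Q)-1]$. Thus $2\bar s(Q)\xi(Q)=1$, as in Ref. [16], and $2s_N^2=\eta+O(1/L)$.

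We now use the exact determinant formula, Eqs. (17), (38) and (41) of Ref. [17]. With $\lambda_{jl}=\lambda_j-\lambda_l$, it reads

$$
F_{N-1}^2=\mathcal D(\lambda,\kappa)\,\frac{\prod_{j>l}(\lambda_{jl}^2+c^2)}{\prod_{a>b}(\kappa_{ab}^2+c^2)}\,\frac{(\det U)^2}{\det\mathcal G_\lambda\det\mathcal G_\kappa},\qquad
\mathcal D=\frac{\prod_{j>l}\lambda_{jl}^2\prod_{a>b}\kappa_{ab}^2}{\prod_{j,a}(\lambda_j-\kappa_a)^2}. \tag{5}
$$

The Gaudin matrix is $(\mathcal G_\lambda)_{jl}=\delta_{jl}[L+\sum_i\theta'(\lambda_{ji})]-\theta'(\lambda_{jl})$, and similarly for $\kappa$. The matrix $U$ is

$$
-U_{jl}=v_j\delta_{jl}-r_j[\theta'(\lambda_{jl})-\theta'(\lambda_{Nl})],\qquad j,l<N .
$$

Here $r_j$ is the residue at $\lambda_j$ of $f(x)=\prod_a(x-\kappa_a)/\prod_j(x-\lambda_j)$, and

$$
v_j=\sum_l r_l\,\theta'(\lambda_{jl})=2\,{\rm Im}f(\lambda_j-ic)=2|f(\lambda_j-ic)|\sin\pi s_j .
$$

We have $\sum_jr_j=1$, and interlacing gives $r_j>0$.

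The $N\times N$ matrix $\Lambda_{jl}=v_j\delta_{jl}-r_j\theta'(\lambda_{jl})$ annihilates $r$. Adding $r_j\theta'(\lambda_{Nl})$ replaces its zero eigenvalue by $v_N$ and turns its last row into $v_N\delta_{Nl}$. Hence $|\det U|=\det'\Lambda$, the product of the nonzero eigenvalues. The stochastic matrix $P_{jl}=\theta'(\lambda_{jl})r_l/v_j$ has stationary weights proportional to $r_jv_j$. Summing principal minors therefore gives

$$
|\det U|={\det}'(1-P)\,\frac{\prod_jv_j}{\sum_jr_jv_j}.
$$

The kernel $\theta'$ is positive definite and of order $1/c$ on the roots, so $P_{jl}\asymp r_l$. Thus $P$ has bounded trace, and its nontrivial eigenvalues lie in $[0,1-\sigma]$. It follows that $|\det U|\asymp c\prod_jv_j$. The same trace and eigenvalue bounds give $\det\mathcal G_\lambda\asymp\prod_j2\pi u'(\lambda_j)$, and likewise for $\kappa$.

By interlacing and summation by parts, $\iint S\,d\nu\,d\nu$ is bounded whenever $S(x,y)$ is bounded together with its first two derivatives. We apply this twice. For $S=\ln[1+(x-y)^2/c^2]$, it shows that $c^2\prod_j|f(\lambda_j-ic)|^2$ times the middle factor of Eq. (5) is of order one. For $S=\ln\{[u(x)-u(y)]/[L(x-y)]\}$, it gives

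$$
\mathcal D(\lambda,\kappa)\asymp L^{-1}\,\mathcal D\big(u(\lambda),u(\kappa)\big)\prod_ju'(\lambda_j)\prod_au'(\kappa_a).
$$

Consequently $LF_{N-1}^2\asymp\mathcal D(u(\lambda),u(\kappa))\prod_j\sin^2(\pi s_j)/\pi^2$. By the reflection formula, with $j'=N+1-j$, the square root of this expression equals

$$
\frac1{\Gamma(N)}\prod_{j>l}\left(1+\frac{s_j-s_l}{j-l}\right)\prod_j\frac{\Gamma(j)\,\Gamma(j')}{\Gamma(j-1+s_j)\,\Gamma(j'-s_j)} .
$$

We take the logarithm, expand the first product to first order, and use

$$
\ln\frac{\Gamma(j)}{\Gamma(j-t)}=t\,\frac{\Gamma'(j)}{\Gamma(j)}-\frac{t^2}{2j}+O(j^{-2}).
$$

The terms linear in $s_j$ that multiply $\Gamma'/\Gamma$ cancel against those of the first product. What remains is

$$
\sum_j\frac{\Gamma'(j)}{\Gamma(j)}-\ln\Gamma(N)-\sum_j\left[\frac{(1-s_j)^2}{2j}+\frac{s_j^2}{2j'}\right]+O(1)=\left(\tfrac12-s_N^2\right)\ln N+O(1).
$$

This proves Eq. (4).

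We next turn to coupled tubes. Discretize $z$ with spacing $a$, which gives an on-site repulsion $2c/a$, and imaginary time with step $\delta$. For small $\delta$, the one-particle propagator $t$ of one step has nonnegative entries. At each site and time, give every atom one of $R\simeq a/(2c\delta)$ colors at random, and forbid equal colors on the same site. For $l$ atoms on a site this produces the factor $1-\delta(c/a)\,l(l-1)+O(\delta^2)$, which is the required interaction.

Split every colored space-time point into an entrance and an exit. Join these two by an edge of weight 1, representing an empty point. Join exits to the entrances of the next time slice with weights $t/R$, using separate edges for different displacements. The perfect matchings of this bipartite graph are the world-line configurations, and their total weight is the partition function $Z$.

Deleting an entrance inserts $\psi^\dagger$, and deleting an exit inserts $\psi$. Giving a weight to unmatched vertices adds a source term $-h\Phi$ to $H$, where $\Phi=\sum_i\int dz\,(\psi_i+\psi_i^\dagger)$.

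Two superposed matchings form doubled edges, alternating loops, and alternating paths that end at vertices covered only once. Exchanging the matchings along a loop or path preserves the product of their weights. All comparisons below preserve the superposition, and hence the total numbers of atoms and of insertions. We can therefore take $\delta\to0$ and $a\to0$ with these numbers fixed, and sum over them afterwards.

Consider first a system doubled along one periodic direction, with partition function $Z_2$. Each of its matchings projects onto a superposition in the original graph. A doubled edge has one lift, and a path has two. Along a loop, the lift must change sheet at every vertex. Since the loop has even length, it has two lifts if its winding number $w$ is even, and none if $w$ is odd.

In $Z^2$, every path and loop has weight two. For $h=0$, we can also thread opposite fluxes $\pm\varphi$ through the two copies. A loop then has weight $2\cos(w\varphi)$, whose modulus at $\varphi=\pi/2$ is exactly its number of lifts. We conclude that

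$$
Z_2\le Z^2\quad(h\ge0),\qquad |Z(\pi/2)\,Z(-\pi/2)|\le Z_2\quad(h=0). \tag{6}
$$

At zero temperature, the first inequality says that doubling cannot increase the pressure. This proves the upper bound in Eq. (2).

By the second inequality, the doubled system has at least the pressure of the original one with flux $\pi/2$. We spread this flux uniformly and use real trial states, in which the current terms have zero mean. For a longitudinal flux, the remaining Hamiltonian is $H$ with $\mu$ replaced by $\mu-\pi^2/4L^2$. For a transverse flux, it is $H$ with the hopping in that direction multiplied by $\cos(\pi/2M)$. Repeated doubling in all three directions gives the lower bound in Eq. (2), because

$$
\sum_{j\ge1}4^{-j}=\frac13,\qquad \prod_{j\ge1}\cos\frac{\pi}{2^jM}=\frac{\sin(\pi/M)}{\pi/M}.
$$

The constant $\pi^2/3$ is optimal. For $J=0$ and $c=\infty$ we have $E_N=\pi^2(N^3-N)/3L^2$, and equality holds at $\mu=\pi^2N^2/L^2$.

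The same construction controls the Green function of one ring,

$$
G_N(z,\tau)=\langle\Psi_N|\mathcal T\,\psi(z,\tau)\psi^\dagger(0,0)|\Psi_N\rangle\ge0,
$$

where the imaginary-time evolution includes $\mu$. We project onto $\Psi_N$ by fixing $N$ atoms on an initial and a final time slice and sending the slices to $\mp\infty$. Let $Z(X;Y)$ be the weight with additional entrances $X$ and exits $Y$ deleted.

In a superposition contributing to $Z(X;Y)Z$, the path from $x_1$ ends at some $y_j$. Switching it gives

$$
Z(X;Y)\,Z\le\sum_jZ(x_1;y_j)\,Z(X\setminus x_1;Y\setminus y_j).
$$

By induction, the multipoint functions are bounded by their Wick values:

$$
Z(X;Y)/Z\le{\rm per}\,[G_N(y_j-x_i)]. \tag{7}
$$

Next consider the three products

$$
P_1=Z(x,x';y,y')Z,\qquad P_2=Z(x;y)Z(x';y'),\qquad P_3=Z(x;y')Z(x';y).
$$

The two paths can pair the four points in three ways. The parity of the path lengths excludes one pairing from each product, a different one in each case. Switching shows that a pairing has the same weight in both products in which it occurs. Hence $|P_1-P_2|\le P_3$.

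We place $x'$ on the initial slice and $y'$ on the final one, and divide by $Z\,Z(x';y')$. As the slices recede, the three ratios tend to $G_{N+1}$, $G_N$ and $F_N^2e^{-(\Delta_N-\mu)\tau}$. Thus, for either sign of $\tau$,

$$
|G_{N+1}(z,\tau)-G_N(z,\tau)|\le F_N^2\,e^{-(\Delta_N-\mu)\tau}. \tag{8}
$$

Letting $\tau\to\infty$ shows that $\Delta_{N+1}\ge\Delta_N$.

From now on $L$ is a large integer and $\mu=e'(1)$. Equation (4) gives

$$
\Delta_{L+j}-\mu=e''(1)\,\frac{j+1/2}{L}+O\!\left(\frac{1+j^2}{L^2}\right).
$$

Therefore $\Psi_L$ is the grand-canonical ground state, adding or removing an atom costs at least $\sigma/L$, and the pressure of the ring is $p_0+O(L^{-2})$. We write $G=G_L$.

For $\tau>0$, sum Eq. (8) from $N=L$ up to $N'=L+\lceil\sqrt L\rceil$. In this range $F_N^2\asymp L^{-\eta}$. By the spectral representation, the remainder $G_{N'}(z,\tau)$ is at most $e^{-\sigma(\tau-1)/\sqrt L}G_{N'}(0,1)$. Moreover $G_{N'}(0,1)\le CL$, as follows by summing Eq. (8) from the vacuum with $F_N^2\le(N+1)/L$. For $\tau<0$ we sum downwards instead, and the remainder is at most $e^{-\sigma|\tau|/\sqrt L}$. Thus, for each $\epsilon>0$ and all sufficiently large $L$,

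$$
G(z,\tau)\le C_\epsilon L^{-\eta}e^{-\sigma|\tau|/L},\qquad|\tau|\ge\epsilon L. \tag{9}
$$

The effect of tunneling is governed by the two integrals

$$
\chi_L=\int dz\int_{-\infty}^\infty\! d\tau\,G(z,\tau),\qquad B_L=\int dz\int_0^\infty\! d\tau\,G(z,\tau)\,G(-z,-\tau).
$$

Their spectral representations and the gap $\sigma/L$ show that both are at most $CL^2$.

Place the rings on a simple graph of degree $\zeta$. We need a single ring ($\zeta=0$), a pair ($\zeta=1$), and the array with $M\ge3$ ($\zeta=4$). Let $p_L(J,h)$ be the pressure per tube. Let $\Psi$ be the uncoupled ground state and $H_0\ge0$ the uncoupled Hamiltonian, shifted so that $H_0\Psi=0$.

We expand $\langle\Psi|e^{-\beta(H_0-JT-h\Phi)}|\Psi\rangle$ in $J$ and $h$. All terms are nonnegative. Applying Eq. (7) in each tube bounds the series by the exponential of the connected Wick diagrams. Per tube, unit length and unit time, an open chain with $l\ge0$ hops contributes at most $h^2(\zeta J)^l\chi_L^{l+1}$. A closed chain with $l\ge2$ hops contributes at most $J^l\zeta^{l-1}G^{*l}(0)/l$, where $*$ denotes space-time convolution.

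A closed chain must contain both the forward part $G_+$ and the backward part $G_-$ of $G$. Their spatial Fourier components are nonnegative and decrease with $|\tau|$, so $G_+*G_-\le B_L$ everywhere. Hence $G^{*l}(0)\le l(l-1)B_L\chi_L^{l-2}$. For $h>0$ the ground state overlaps $\Psi$, by positivity. Taking $\beta\to\infty$, we obtain, for $\zeta J\chi_L<1$,

$$
p_L(J,h)-p_L(0,0)\le\frac{h^2\chi_L}{1-\zeta J\chi_L}+\frac{\zeta J^2B_L}{(1-\zeta J\chi_L)^2}. \tag{10}
$$

The bound extends to $h=0$ because $p_L(J,0)\le p_L(J,h)$.

Equation (9) controls only the long-time parts of $\chi_L$ and $B_L$. For the short-time parts we compare with a shorter ring, of integer length $r=\epsilon L$, where $1/\epsilon$ is a power of two. We use two perturbations:

$$
W=h\Phi,\quad h^{-2}=r^2\chi_r\quad(\text{one ring});\qquad W=JT,\quad J^{-1}=2\chi_r+r\sqrt{B_r}\quad(\text{a pair}).
$$

In both cases Eq. (10) bounds the pressure gain at length $r$ by $4/r^2$. By Eq. (6), $p_L(J,h)\le p_r(J,h)$, while the unperturbed pressures differ by $O(r^{-2})$. The total energy gain at length $L$ is therefore at most $E_*=C_0L/r^2$, with $C_0$ independent of $\epsilon$.

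The sign of $W$ can be reversed by $\psi\to-\psi$ in one ring. Hence $\pm W\le H_0+E_*$, so that $(H_0+E_*)^{-1/2}W(H_0+E_*)^{-1/2}$ has norm at most one. Applying this operator to $\Psi$ gives

$$
\langle W\Psi|(H_0+E_*)^{-1}|W\Psi\rangle\le E_* .
$$

For the two choices of $W$, the left side equals, respectively,

$$
h^2L\int dz\int_{-\infty}^\infty\! d\tau\,e^{-E_*|\tau|}G(z,\tau),\qquad 2J^2L\int dz\int_0^\infty\! d\tau\,e^{-E_*\tau}G(z,\tau)G(-z,-\tau).
$$

This bounds the contributions from $|\tau|\le1/E_*=\epsilon^2L/C_0$. Using Eq. (9) for longer times, we arrive at

$$
\chi_L\le C\chi_r+C_\epsilon L^{2-\eta},\qquad B_L\le C\left(B_r+\frac{\chi_r^2}{r^2}\right)+C_\epsilon L^{2-2\eta}, \tag{11}
$$

where $C$ does not depend on $\epsilon$.

Both exponents in Eq. (11) are at least one, since $\eta\le1/2$. Fix $\epsilon$ with $C\epsilon\le1/2$, and then a sufficiently large $L_0$. Induction along the lengths $L=L_0\epsilon^{-j}$, first for $\chi_L$ and then for $B_L$, yields

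$$
\chi_L\le CL^{2-\eta},\qquad B_L\le CL^{2-2\eta}. \tag{12}
$$

We can now prove Eq. (3). For small $J$, choose $L$ in this sequence such that $JL^{2-\eta}$ is comparable to a small constant and $4J\chi_L\le1/2$. Equations (2), (10) and (12) give

$$
p-p_0\le CL^{-2}+CJ^2L^{2-2\eta}\le CJ^{2/(2-\eta)}=CJ^q .
$$

For the opposite bound, use the left side of Eq. (2) with $M\ge3$, and put every ring in the trial state $(\Psi_L+\Psi_{L+1})/\sqrt2$. Then $\langle T\rangle=LM^2F_L^2$, and Eq. (4) gives

$$
p-p_0\ge\sigma JL^{-\eta}-CL^{-2}.
$$

Choosing the integer $L$ so that $JL^{2-\eta}$ is comparable to a large constant yields $p-p_0\ge\sigma J^q$.

Finally, each $p_{L,M}$ converges as $c\to\infty$, by monotone convergence of the quadratic forms. The finite-volume inequalities, and hence Eq. (2), remain valid in this limit. Equation (2) then shows that $p$ converges as well. Since all constants are uniform in $c$, Eq. (3) also holds for TG tubes, where $q=4/3$.

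We now place an infinite array in the trap

$$
V=\tfrac14\left\{\omega_\perp^2[(x-x_0)^2+(y-y_0)^2]+\omega_z^2z^2\right\}.
$$

We first take the Thomas-Fermi limit $\omega_\perp,\omega_z\to0$, keeping fixed their ratio, $c$, $J$ and the central chemical potential $\mu$. We then let $J/\mu$ become small. This order of limits lies within the quasi-Tonks regime of Ref. [6]. From here on, $N$ is the total atom number and constants may depend on the central value of $\gamma$.

In this limit the local density approximation is exact to leading order, by the usual division into boxes on which $V$ is nearly constant [18]. The grand potential is $-d^{-2}\int p(\mu-V,J)\,d^3r+o(N)$, and the coarse-grained density per tube is $\partial_\mu p(\mu-V,J)$.

Let $g=p-p_0$, evaluated at the local chemical potential $\mu'=\mu-V$. The local $\gamma$ is smallest at the center. Equation (3) therefore applies uniformly wherever $\mu'\ge CJ$, and gives $g\asymp\mu'^{3/2}(J/\mu')^{q(\mu')}$. Elsewhere $0\le g\le p_0(\mu'+4J)\le CJ^{3/2}$, and $g$ vanishes for $\mu'<-4J$. This outer shell is negligible because $q\le4/3$.

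For finite $c$ we have $dK/dn>0$, so $q$ has a nondegenerate minimum $q_0=4K_0/(4K_0-1)$ at the center. For $c=\infty$ it is constant. Laplace's method gives the energy gained by tunneling:

$$
\mathcal E(J)=\frac1{d^2}\int g\,d^3r\asymp N\mu\left(\frac J\mu\right)^{q_0}\times\begin{cases}[\ln(\mu/J)]^{-3/2},&c<\infty,\\[2pt]1,&c=\infty.\end{cases} \tag{13}
$$

To estimate the change of the density profile, rescale the coordinates so that $V=\rho^2$. For any smooth function $\phi$, integration by parts along each ray gives

$$
\int\phi\,\partial_\mu g\,\rho^2\,d\rho=\frac12\int g\,\partial_\rho(\rho\phi)\,d\rho .
$$

Every smooth average of the density therefore differs from its local LL value by $O[(J/\mu)^{q_0}]$. Since $q_0>1$, this is smaller than the estimate $J/\mu$ of Ref. [6].

The transverse motion behaves differently. The hydrodynamic equations of Ref. [6] put the whole dipole response at the frequency $\tilde\omega_\perp$, where

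$$
\tilde\omega_\perp^2=\omega_\perp^2\,m/m^*=\omega_\perp^2Jd^2 .
$$

The same frequency enters their breathing and quadrupole modes. We test it with exact sum rules [19].

Fix $N$ at its grand-canonical ground-state value for the centered trap. Let $\hat X$ be the sum of the $x$ coordinates of the atoms, and define

$$
m_l=\sum_{\alpha\ne0}|\langle\alpha|\hat X|0\rangle|^2(E_\alpha-E_0)^l,
$$

where $|\alpha\rangle$ are the eigenstates of the trapped array. The double commutator and second-order perturbation theory give

$$
m_1=\tfrac12Jd^2\langle T_x\rangle,\qquad \partial_{x_0}^2E_0=\tfrac12\left(N\omega_\perp^2-\omega_\perp^4m_{-1}\right).
$$

We average over the position of the trap center within one lattice cell, and denote this by a bar. Since $E_0$ is periodic in $x_0$, we have $\overline{m_{-1}}=N/\omega_\perp^2$ exactly. By symmetry, $\overline{\langle T_x\rangle}=\overline{\langle T_y\rangle}$. The dipole frequency $\omega_D^2=\overline{m_1}/\overline{m_{-1}}$ thus satisfies

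$$
\frac{\omega_D^2}{\tilde\omega_\perp^2}=\frac{\overline{\langle T\rangle}}{4N}. \tag{14}
$$

Moving the trap center within a cell changes the energy by $o(N)$. Using the ground state as a trial state at couplings $0$ and $2J$ therefore gives $\mathcal E(J)\le J\langle T\rangle\le\mathcal E(2J)$, up to $o(N)$. Together with Eq. (13), this proves

$$
\frac{\omega_D^2}{\tilde\omega_\perp^2}\asymp\begin{cases}(J/\mu)^{1/(4K_0-1)}\,[\ln(\mu/J)]^{-3/2},&c<\infty,\\[2pt](J/\mu)^{1/3},&c=\infty.\end{cases} \tag{15}
$$

The logarithm is an effect of the trap. It arises because the tunneling energy concentrates near the center, where $K$ is largest.

The quantity $\omega_D^2$ is the mean squared excitation frequency, weighted by the static polarizability. At most a fraction $(\omega_D/\omega)^2$ of the polarizability can therefore lie above a frequency $\omega$. By Eq. (15), the fraction at frequencies of order $\tilde\omega_\perp$ vanishes as $J/\mu\to0$, for every repulsion. The band mass thus cannot describe the transverse dynamics deep in the quasi-Tonks regime. For TG tubes, $\omega_D$ scales as $J^{2/3}$ instead of $J^{1/2}$.

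This softening can be tested by comparing the dipole response with the coherence between neighboring tubes, which is the right side of Eq. (14). It is strongest in the TG limit and sets in very slowly for large $K_0$. Our results concern the single-band model (1) at zero temperature. We have not determined the prefactors in Eqs. (3) and (15), and we have not shown that the response consists of one sharp mode or that the gas is condensed. For $J\sim\mu$, Eq. (2) gives no closed formula, but it reduces the equation of state to a finite problem with an error $O(L^{-2}+M^{-2})$.

In summary, we have bounded the equation of state of coupled LL tubes from both sides throughout the dimensional crossover, and proved the tunneling exponent $4K/(4K-1)$ at every repulsion. In a trap, the quasi-Tonks density profile holds with an improved error, while the effective-mass dipole frequency must be replaced by Eq. (15).

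---

[1] H. Moritz, T. Stöferle, M. Köhl, and T. Esslinger, Phys. Rev. Lett. **91**, 250402 (2003).

[2] B. Paredes *et al.*, Nature **429**, 277 (2004); T. Kinoshita, T. Wenger, and D. S. Weiss, Science **305**, 1125 (2004).

[3] Y. Guo *et al.*, Nat. Phys. **20**, 934 (2024).

[4] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[5] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993), Chap. I.

[6] P. Pedri and L. Santos, Phys. Rev. Lett. **91**, 110401 (2003).

[7] A. F. Ho, M. A. Cazalilla, and T. Giamarchi, Phys. Rev. Lett. **92**, 130405 (2004); M. A. Cazalilla, A. F. Ho, and T. Giamarchi, New J. Phys. **8**, 158 (2006).

[8] K. B. Efetov and A. I. Larkin, Sov. Phys. JETP **42**, 390 (1975).

[9] D. M. Gangardt, P. Pedri, L. Santos, and G. V. Shlyapnikov, cond-mat/0408437; G. Orso, C. Menotti, and S. Stringari, cond-mat/0607371.

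[10] *The 8/7 ground-state energy law for weakly coupled critical Ising chains*, arXiv:2612.50000.

[11] P. Csikvári, arXiv:1406.0766, Lemma 4.2; R. Smarandache and M. Haenggi, arXiv:1503.02217.

[12] R. Kenyon, Commun. Math. Phys. **326**, 477 (2014).

[13] E. H. Kuo, Theor. Comput. Sci. **319**, 29 (2004).

[14] *Geometric Correlation Inequalities for the Quantum XY and Dimer models*, arXiv:2612.37706. The Ising counterpart of Eq. (7) is due to C. M. Newman, Z. Wahrsch. Verw. Gebiete **33**, 75 (1975).

[15] A. Shashi, M. Panfil, J.-S. Caux, and A. Imambekov, arXiv:1010.2268; K. K. Kozlowski, J. Math. Phys. **52**, 083302 (2011).

[16] V. E. Korepin and N. A. Slavnov, Eur. Phys. J. B **5**, 555 (1998).

[17] J.-S. Caux, P. Calabrese, and N. A. Slavnov, J. Stat. Mech. (2007) P01008, cond-mat/0611321, based on T. Kojima, V. E. Korepin, and N. A. Slavnov, Commun. Math. Phys. **188**, 657 (1997).

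[18] For the box method, see E. H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[19] L. Pitaevskii and S. Stringari, *Bose-Einstein Condensation* (Clarendon Press, Oxford, 2003).
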